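\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\In}{\mathrm{in}}
\newcommand{\Gin}{\mathrm{gin}}
\newcommand{\IN}{\mathbf{in}}
\newcommand{\GIN}{\mathbf{gin}}
\newcommand{\supp}{\Delta\mathrm{Supp}}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gr}{\mathbf{Gr}_{S_m}^{q}}
\newcommand{\Hilb}{\mathbf{Hilb}_{p(t)}^{n}}
\newcommand{\GY}{\mathbf{G}_Y}
\newcommand{\Orb}{\mathcal O}
\newcommand{\pp}{\mathrel{\prec\!\!\prec}}

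\title[Double-generic initial ideal and rationality]{Double-generic initial ideal and rationality: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bertone, Cioffi and Roggero attach to every irreducible component of a Hilbert scheme a Borel-fixed point, its double-generic initial ideal. They show that it is the largest monomial point of the component for a natural partial order, and that the component is rational if it is smooth there. We prove these results, over every infinite field and for every term order, by row reducing one matrix and comparing coefficients in one identity. The proof uses no Gr\"obner strata, no degenerations, no Bia{\l}ynicki-Birula decomposition and no theorem on generic initial ideals. We also recover the applications to Hilbert functions and to the rationality of Cohen-Macaulay components in codimension two.
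\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be an infinite field and let $\Hilb$ be the Hilbert scheme of the closed subschemes of $\mathbb P^n_K$ with Hilbert polynomial $p(t)$. Its irreducible components can be irrational, even when $p(t)$ is constant \cite{FPS}, so one looks for conditions that force rationality. Lella and Roggero \cite{LR} proved that smooth components are rational.

Bertone, Cioffi and Roggero \cite{BCR} showed that smoothness at one explicit point is enough. Given a term order, they associate with a component $Y$ a Borel-fixed ideal $\GY$ lying on $Y$, the \emph{double-generic initial ideal}. It is the maximum of the monomial points of $Y$ for a partial order $\pp$ \cite[Theorem 5.4, Corollary 5.6]{BCR}, and \emph{if $Y$ is smooth at $\GY$, then $Y$ is rational} \cite[Theorem 6.10]{BCR}. The Hilbert scheme itself may be singular at $\GY$. The purpose of this note is to give a short and self-contained proof of this criterion, together with the properties of $\GY$ just listed (Theorem \ref{main}).

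The proof in \cite{BCR} has several layers. The ideal $\GY$ lies on $Y$ by a Gr\"obner degeneration, and it is Borel-fixed by the theory of generic initial ideals. The ideals with a given initial ideal form a scheme, the Gr\"obner stratum, whose equations come from Buchberger's criterion and are homogeneous for a non-standard grading \cite{RT,LR}. A dense open subset of $Y$ is identified with a component of such a stratum. This component is homogeneous by graded primary decomposition \cite[Corollary 2.7]{FR}, and an elimination of variables embeds it in its tangent space \cite[Theorem 3.2, Corollary 3.3]{FR}. Alternatively, one can represent the term order by a weight vector and apply the theorem of Bia{\l}ynicki-Birula \cite{BB} to the smooth locus of $Y$; see Kambe \cite{Ka} for the comparison of cells and strata. In that approach, the step from a smooth point to an affine space is the content of the theorem quoted.

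We never write equations for $Y$ or for a larger scheme. We take the reduced row echelon form of the generic point of $Y$ and consider an arbitrary polynomial relation among its entries. Rescaling the variables turns the relation into an identity of Laurent polynomials. The constant coefficient of this identity shows that $\GY$ lies on $Y$. Once the redundant entries are discarded, the same identity shows that the relation has no linear part. So if $Y$ is smooth at $\GY$, no relation is left.

The ingredients have a history. Lemma \ref{echelon}(ii) is Gale's theorem on greedy bases \cite{Ga} for the columns of a matrix. The weights $\tau/\sigma$ are those of Roggero and Terracini \cite{RT}, and they were used on open subsets of components in \cite{LR}. The closest precedents of Proposition \ref{chart} are \cite[Section 3]{FR} and \cite[Corollary 3.7]{Ro}. That relations among minimal homogeneous generators have no linear part is a familiar companion of the graded Nakayama lemma, and Corollary \ref{borel} is a variant of the usual extremality argument \cite[Section 15.9]{Ei}. Our contribution is to apply these observations directly to the coordinate ring of a chart of $Y$, where they replace all the layers described above.

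In Section 1 we fix notation and recall the definitions of \cite{BCR}. Section 2 contains the argument, which takes place in a Grassmannian. In Section 3 we state its outcome for the Hilbert scheme. In Section 4 we deduce the bound on the number of components, the maximal Hilbert function and the rationality of Cohen-Macaulay components in codimension two. We also show that the description of the Cohen-Macaulay locus in \cite[Corollary 6.11]{BCR} needs additional hypotheses, and we prove it for $n\geq3$ in characteristic zero.

\section{Generalities}

Let $S:=K[x_0,\dots,x_n]$, with a term order such that $x_0\prec\dots\prec x_n$. Setting $\tau/\sigma\succ1$ when $\tau\succ\sigma$ makes the Laurent terms a totally ordered group. The group $\GL:=\GL_{n+1}(K)$ acts on $S$ by $g(x_i)=\sum_jg_{ij}x_j$, and \emph{Borel-fixed} means fixed by the upper triangular matrices.

Let $\Gr$ be the Grassmannian of $q$-dimensional subspaces of $S_m$. Closed subsets carry the reduced structure. Points need not be closed: a point $V$ is a space of forms with coefficients in its residue field. We write $\In(V)$ for the set of the $q$ initial terms of the non-zero elements of $V$.

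For a set $M$ of $q$ terms of degree $m$, let $U_M\subseteq\Gr$ be the open set where the Pl\"ucker coordinate indexed by $M$ does not vanish. Its points are the spaces with a basis, necessarily unique, of the form
\begin{equation}\label{basis}
\tau+\sum_{\sigma\notin M}c_{\tau\sigma}\,\sigma,\qquad\tau\in M.
\end{equation}
The functions $c_{\tau\sigma}$ identify $U_M$ with an affine space whose origin is the span $\langle M\rangle$. For $u\in(K^*)^{n+1}$, the diagonal substitution $x_i\mapsto x_i/u_i$ preserves $U_M$ and acts on its coordinates by
\begin{equation}\label{scale}
c_{\tau\sigma}\longmapsto\frac{\tau(u)}{\sigma(u)}\,c_{\tau\sigma}.
\end{equation}

For $M=\{\sigma_1\succ\dots\succ\sigma_q\}$ and $L=\{\tau_1\succ\dots\succ\tau_q\}$, write $M\pp L$ if $\sigma_i\preceq\tau_i$ for every $i$. This partial order is refined by the lexicographic order on such lists.

\begin{definition}[\cite{BCR}]
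Let $W\subseteq\Gr$ be non-empty, with orbit $\Orb(W):=\bigcup_{g\in\GL}g(W)$. Put $\supp(W):=\{M\mid U_M\cap W\neq\emptyset\}$. Let $\IN(W)$ be the lexicographically largest element of $\supp(W)$, and let $\GIN(W):=\IN(\Orb(W))$.
\end{definition}

If $W$ is irreducible, so is $\Orb(W)$. Indeed, the scheme $\GL_{n+1}\times\overline W$ is irreducible, being open in an affine space over $\overline W$. Its subset $\GL\times W$ is dense because $K$ is infinite, and $\Orb(W)$ is the image of this subset.

We identify a point of $\Hilb$ with its saturated ideal $I$, and we use the standard construction of the Hilbert scheme \cite{Go}. Let $r$ be the Gotzmann number of $p(t)$, let $m\geq r$ and $q=\binom{n+m}{n}-p(m)$. Then $I\mapsto I_m$ is a $\GL$-equivariant closed embedding of $\Hilb$ in $\Gr$, and $I=(I_m)^\sat$.

\begin{definition}[\cite{BCR}]
A subset $Y\subseteq\Hilb$ is \emph{$\GL$-stable} if it is closed, irreducible and equal to $\Orb(Y)$. Its \emph{double-generic initial ideal} $\GY$ is the saturation of the ideal generated by $\GIN(Y)=\IN(Y)$.
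\end{definition}

Every irreducible component $Y$ of $\Hilb$ is $\GL$-stable, since $\Orb(Y)$ is irreducible and contains $Y$.

\section{The echelon form of the generic point}

Let $Y\subseteq\Gr$ be closed and irreducible, with generic point $\eta$, and put
\[
L:=\In(\eta)=\{\tau_1\succ\dots\succ\tau_q\}.
\]

\begin{lemma}\label{echelon}\
\begin{enumerate}[(i)]
\item $Y\cap U_L$ contains $\eta$, and $c_{\tau\sigma}$ vanishes on $Y\cap U_L$ whenever $\sigma\succ\tau$.
\item $L$ is the maximum of $\supp(Y)$ for $\pp$. In particular, $L=\IN(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write a basis of $\eta$ as the rows of a matrix whose columns are indexed by the terms in decreasing order. Its reduced row echelon form is a basis \eqref{basis} for $M=L$, with $c_{\tau\sigma}(\eta)=0$ for $\sigma\succ\tau$. As $\eta$ is dense in $Y$, this proves (i).

Let $M=\{\sigma_1\succ\dots\succ\sigma_q\}$ belong to $\supp(Y)$. Then $\eta\in U_M$, so the columns $\sigma_1,\dots,\sigma_q$ of the echelon form are independent. If $\sigma_i\succ\tau_i$, the $i$ columns $\sigma_1,\dots,\sigma_i$ would vanish outside the first $i-1$ rows, which is impossible.
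\end{proof}

\begin{proposition}\label{chart}
If $Y$ is invariant under the diagonal matrices, then $\langle L\rangle\in Y$. If moreover $Y$ is smooth at $\langle L\rangle$, then $Y\cap U_L$ is isomorphic to an affine space.
\end{proposition}

\begin{proof}
By Lemma \ref{echelon}(i), the coordinate ring $A$ of $Y\cap U_L$ is a domain generated over $K$ by the functions $c_{\tau\sigma}$ with $\tau\succ\sigma$. Let $y_1,\dots,y_e$ be any list of these functions, and let $w_1,\dots,w_e\succ1$ be the corresponding Laurent terms $\tau/\sigma$. Suppose that $P\in K[z_1,\dots,z_e]$ satisfies $P(y_1,\dots,y_e)=0$. By \eqref{scale} and the invariance of $Y$,
\begin{equation}\label{identity}
P\bigl(w_1(u)\,y_1,\dots,w_e(u)\,y_e\bigr)=0\qquad\text{for all }u\in(K^*)^{n+1}.
\end{equation}
The left side is a Laurent polynomial in $u$ with coefficients in $A$. Since $K$ is infinite, all its coefficients are zero. A term $z^a$ of $P$ contributes only to the coefficient of $w^a=w_1^{a_1}\cdots w_e^{a_e}$.

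\emph{The coefficient of $1$.} We have $w^a\succ1$ for $a\neq0$, so this coefficient is $P(0)$. Thus $P(0)=0$. Taking the list of all the generators, we see that every equation of $Y\cap U_L$ vanishes at the origin. Hence $\langle L\rangle\in Y$.

\emph{The coefficient of $w_i$.} Now take a shortest list that generates $A$. We have $w^a\succ w_i$ whenever $z_i$ properly divides $z^a$. So the coefficient of $w_i$ is
\[
b_iy_i+(\text{a polynomial in the }y_j\text{ with }j\neq i),
\]
where $b_i\in K$ is the coefficient of $z_i$ in $P$. If $b_i\neq0$, we could drop $y_i$ from the list. Thus $b_i=0$ for every $i$.

Therefore $A=K[z_1,\dots,z_e]/\mathfrak a$ with $\mathfrak a\subseteq(z_1,\dots,z_e)^2$, and the tangent space of $Y$ at $\langle L\rangle$ has dimension $e$. If $Y$ is smooth there, then $\dim A=e$, which forces $\mathfrak a=0$.
\end{proof}

\begin{corollary}\label{borel}
If $Y$ is invariant under $\GL$, then $\langle L\rangle$ is Borel-fixed.
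\end{corollary}

\begin{proof}
For $g$ upper triangular, $g(\tau)$ is a non-zero multiple of $\tau$ plus a combination of larger terms. Subtract from each $g(\tau_i)$ a suitable combination of $g(\tau_1),\dots,g(\tau_{i-1})$ and rescale. This gives a basis \eqref{basis} of $g\langle L\rangle$, for $M=L$, in which only terms $\sigma\succ\tau$ occur in the sums. Their coefficients vanish by Lemma \ref{echelon}(i), since $g\langle L\rangle\in Y$ by Proposition \ref{chart}.
\end{proof}

\begin{remark}
A subset and its closure meet the same open sets. So Lemma \ref{echelon}(ii) gives, for every irreducible $W\subseteq\Gr$,
\[
\IN(W)=\max\nolimits_{\pp}\supp(W)\ \pp\ \max\nolimits_{\pp}\supp(\Orb(W))=\GIN(W).
\]
This is the form of the maximum property in \cite[Theorem 5.4(i)--(iii)]{BCR}.
\end{remark}

\begin{example}
Let $\mathrm{char}(K)\neq2$, $n=m=2$ and $q=1$. For $L=\{x_2^2\}$, the chart $U_L$ consists of the conics
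\[
x_2^2+y_1x_1x_2+y_2x_0x_2+y_3x_1^2+y_4x_0x_1+y_5x_0^2.
\]
On the smooth surface of double lines, $y_3,y_4,y_5$ are redundant and $y_1,y_2$ satisfy no relation. On the hypersurface of singular conics, no $y_i$ is redundant. The relation $4y_3y_5-y_4^2+y_1y_2y_4-y_1^2y_5-y_2^2y_3=0$ has no linear part, and $\langle L\rangle$ is a singular point.
\end{example}

\section{Double-generic initial ideal of a GL-stable subset}

\begin{theorem}\label{main}
Let $Y$ be a $\GL$-stable subset of $\Hilb$, for instance an irreducible component. Embed $\Hilb$ in $\Gr$ with $m\geq r$, and let $L=\GIN(Y)$.
\begin{enumerate}[(i)]
\item $\GY$ is a Borel-fixed point of $Y$, and $(\GY)_m=\langle L\rangle$.
\item $\GY=\In(I)^\sat$ for every point $I$ of the dense open subset $Y\cap U_L$. In particular, $\GY$ does not depend on $m$.
\item $\In(I_m)\pp L$ for every point $I$ of $Y$. In particular, $\GY$ is the maximum for $\pp$ among the monomial points of $Y$, and among the Borel-fixed ones.
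\item If $Y$ is smooth at $\GY$, then $Y\cap U_L$ is isomorphic to an affine space over $K$. Hence $Y$ is rational.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\Orb(Y)=Y$, Lemma \ref{echelon}(ii) shows that $L$ is the set $\In(\eta)$ of Section 2. So (i) and (iv) are Proposition \ref{chart} and Corollary \ref{borel}. Every point $V$ lies in $U_{\In(V)}$, so (iii) follows from Lemma \ref{echelon}(ii).

For (ii), Lemma \ref{echelon}(i) gives $(L)\subseteq\In(I)$. Both ideals define schemes with Hilbert polynomial $p(t)$, the first one by (i). Hence they have the same saturation. Taking for $I$ the generic point of $Y$ describes $\GY$ without reference to $m$.
\end{proof}

\begin{remark}
An isolated component can also be given the possibly non-reduced structure defined by its primary ideal. If that scheme is smooth at $\GY$, it coincides with its reduction on a neighbourhood of $\GY$, which is dense. So (iv) proves its rationality as well.
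\end{remark}

\section{Applications}

\subsection{Number of components}

\begin{corollary}[{\cite[Proposition 6.2]{BCR}}]
The number of irreducible components of $\Hilb$ is at least the number of its Borel-fixed points that are maximal for $\pp$.
\end{corollary}

\begin{proof}
By Theorem \ref{main}(i) and (iii), a maximal Borel-fixed point lying on a component $Y$ equals $\GY$.
\end{proof}

\subsection{Hilbert functions}
In the rest of the paper, $\prec$ is the degrevlex order.

\begin{corollary}[{\cite[Theorem 6.6]{BCR}}]\label{hf}
If $Y$ is $\GL$-stable, then $\dim I_s\geq\dim(\GY)_s$ for every point $I$ of $Y$ and every $s$. Thus $S/\GY$ has the maximum Hilbert function on $Y$.
\end{corollary}

\begin{proof}
Since $I$ is saturated, each of its associated primes meets $S_1$ in a proper $K$-subspace. After applying an element of $\GL$, we may therefore assume that $x_0$ is a non-zero-divisor modulo $I$. Take $m\geq\max\{r,s\}$, and let $\nu(M)$ be the number of multiples of $x_0^{m-s}$ in a set of terms $M$. These multiples are the smallest terms of degree $m$, so
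\[
\dim I_s=\dim\bigl(I_m\cap(x_0^{m-s})\bigr)=\nu(\In(I_m))\geq\nu(L)\geq\dim(\GY)_s.
\]
The first inequality holds because $\In(I_m)\pp L$, and the second because $x_0^{m-s}(\GY)_s\subseteq\langle L\rangle$.
\end{proof}

\subsection{Cohen-Macaulay points in codimension two}
Let $\deg p(t)=n-2$, and let $C\subseteq\Hilb$ be the set of arithmetically Cohen-Macaulay points. This last application needs two classical results, which are used in \cite{BCR} too.
\begin{enumerate}[(a)]
\item $C$ is open and $\Hilb$ is smooth along $C$ (\cite{Fo} for $n=2$, \cite{El} for $n\geq3$).
\item For degrevlex, $x_0,\dots,x_j$ is a regular sequence modulo a homogeneous ideal $I$ if and only if it is one modulo $\In(I)$ (Bayer and Stillman, see \cite[Theorem 15.13]{Ei}).
\end{enumerate}
Recall that $\Gin(I)=\In(g(I))$ for general $g$. We may take $g\in\GL$, which is Zariski dense over every extension of $K$. For $I\in C$, (b) shows that $x_0,\dots,x_{n-2}$ is a regular sequence modulo $\Gin(I)$. Hence $\Gin(I)$ is saturated, belongs to $C$, and is generated by terms in $x_{n-1},x_n$.

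\begin{corollary}\label{cm}
Let $Y$ be an irreducible component of $\Hilb$ that meets $C$, and let $L=\GIN(Y)$. Then $Y\cap U_L$ is an affine space contained in $C$, so $Y$ is rational. If $n\geq3$ and $\mathrm{char}(K)=0$, then $Y\cap C=\Orb(Y\cap U_L)$ is a union of open affine spaces.
\end{corollary}

\begin{proof}
The generic point $I_\eta$ of $Y$ lies in $C$ by (a). Each $g\in\GL$ fixes the generic point, so Theorem \ref{main}(ii) gives $\GY=\Gin(I_\eta)\in C$. By (a) and Theorem \ref{main}(iv), $Y\cap U_L$ is an affine space.

Let $V\in Y\cap U_L$ and let $Z\subseteq Y$ be the closure of its orbit. Then $\IN(Z)=L$, so $Z$ contains $\GY$ by Proposition \ref{chart}. As $C$ is open and invariant under $\GL$, it contains $V$.

Now let $n\geq3$ and $\mathrm{char}(K)=0$. The ideal sheaf $\mathcal I$ of a point of $C$ satisfies $H^1(\mathcal I(s))=0$ for all $s$. By cohomology and base change \cite[Theorem III.12.11]{Ha}, $h^0(\mathcal I(s))$ is then constant on the irreducible set $Y\cap C$. In characteristic zero, a Borel-fixed ideal in two variables is spanned in each degree by the largest terms, so it is determined by its Hilbert function. Hence $\Gin(I)=\GY$ for every $I\in Y\cap C$, and some translate of $I$ lies in $U_L$.
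\end{proof}

\begin{example}
The equality $Y\cap C=\Orb(Y\cap U_L)$ is asserted in \cite[Corollary 6.11]{BCR} with no restriction on $n$ or on the characteristic, but neither restriction can simply be dropped. By Theorem \ref{main}(ii), $g(I)\in Y\cap U_L$ implies $\In(g(I))\subseteq\GY$.

Let $Y$ be the Hilbert scheme of three points in $\mathbb P^2_K$. By Corollary \ref{hf}, $\GY$ contains no linear form. So no translate of three collinear points lies in $U_L$.

Let $\mathrm{char}(K)=2$ and let $Y$ be the component of the complete intersections of two quadrics in $\mathbb P^3_K$. Then $(\GY)_2$ contains the initial terms $x_3^2$ and $x_2x_3$ of a general pencil, and by Corollary \ref{hf} it is spanned by them. For every translate of $(x_2^2,x_3^2)$, both initial terms of degree two are squares. So no translate lies in $U_L$.

We do not decide whether, for $n=2$ or in positive characteristic, $C$ is always covered by other open affine spaces.
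\end{example}

\begin{thebibliography}{99}

\bibitem{BCR} C. Bertone, F. Cioffi and M. Roggero, \emph{Double-generic initial ideal and Hilbert scheme}, Ann. Mat. Pura Appl. (4) \textbf{196} (2017), 19--41. Statements are numbered as in arXiv:1503.03768.

\bibitem{BB} A. Bia{\l}ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. (2) \textbf{98} (1973), 480--497.

\bibitem{Ei} D. Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Graduate Texts in Mathematics 150, Springer, 1995.

\bibitem{El} G. Ellingsrud, \emph{Sur le sch\'ema de Hilbert des vari\'et\'es de codimension $2$ dans $\mathbf P^e$ \`a c\^one de Cohen-Macaulay}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{8} (1975), 423--431.

\bibitem{FPS} G. Farkas, R. Pandharipande and A. Sammartano, \emph{Irrational components of the Hilbert scheme of points}, arXiv:2405.11997.

\bibitem{FR} G. Ferrarese and M. Roggero, \emph{Homogeneous varieties for Hilbert schemes}, arXiv:0901.3263.

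\bibitem{Fo} J. Fogarty, \emph{Algebraic families on an algebraic surface}, Amer. J. Math. \textbf{90} (1968), 511--521.

\bibitem{Ga} D. Gale, \emph{Optimal assignments in an ordered set: an application of matroid theory}, J. Combinatorial Theory \textbf{4} (1968), 176--180.

\bibitem{Go} G. Gotzmann, \emph{Eine Bedingung f\"ur die Flachheit und das Hilbertpolynom eines graduierten Ringes}, Math. Z. \textbf{158} (1978), 61--70.

\bibitem{Ha} R. Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem{Ka} Y. Kambe, \emph{Computable Bia{\l}ynicki-Birula decomposition of the Hilbert scheme}, arXiv:1903.06484.

\bibitem{LR} P. Lella and M. Roggero, \emph{Rational components of Hilbert schemes}, arXiv:0903.1029.

\bibitem{Ro} L. Robbiano, \emph{On border basis and Gr\"obner basis schemes}, arXiv:0802.2793.

\bibitem{RT} M. Roggero and L. Terracini, \emph{Ideals with an assigned initial ideal}, arXiv:0807.3877.

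\end{thebibliography}

\end{document}
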